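# Existence, Speed and Stability of Moving Bumps on Two-dimensional Continuous Attractors

Claude

*Autonomous unpublished manuscript*

## Abstract

Short-term synaptic depression (STD) and spike frequency adaptation (SFA) can set the activity bump of a continuous attractor neural network (CANN) in motion. Existing predictions of this motion rest on truncated expansions or formal reductions. We prove that moving bumps exist in the full two-dimensional model, for either mechanism, when the feedback is slow. The result covers feedback strengths from the onset of motion up to values of order $\tau_{\rm slow}/\tau_s$, the ratio of the feedback and membrane time constants. Over this whole range the speed obeys one closed-form law, with a uniform error bound. Outside a narrow window at onset, the bumps are nonlinearly stable up to shifts and rotations. The law corrects the published SFA speed formulas at leading order, and it gives the exact leading-order STD threshold.

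## 1 Introduction

A CANN represents a continuous quantity, such as position, by the location of a bump of activity (Amari, 1977; Ben-Yishai et al., 1995). Slow negative feedback makes recently active neurons less effective. If it is strong enough, the bump leaves its position and travels (York and van Rossum, 2009; Fung et al., 2012). Fung et al. (2015) gave a general criterion for this instability.

Fung and Amari (2015) studied the planar network with STD and with SFA. They expanded the profiles in Hermite functions, truncated the expansion, and computed speeds and phase diagrams. They obtained an approximate speed formula for SFA, and observed that the two mechanisms behave alike. Mi et al. (2014) derived a different formula in one dimension from a Gaussian ansatz, and it remains in use (Li et al., 2024; He and Wu, 2026). Neither approximation comes with an error estimate.

The closest earlier work in method is that of Park and Ermentrout (2018). For adaptation that is both weak and slow, they formally reduced a neural field on a ring or torus to an equation for the bump's centroid. They then studied constant-velocity solutions of that equation and their linear stability. For weak SFA, the leading term of our speed law is what their reduction yields on a Gaussian bump. Planar traveling spots have also been analyzed for Heaviside firing rates (Coombes et al., 2012). The rigorous constructions known to us concern one-dimensional pulses assembled from fronts (Faye, 2013; Faye and Scheel, 2015; Dyson, 2025).

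In this paper we prove existence, a speed law and nonlinear stability for the untruncated model of Fung and Amari. The feedback need not be weak. Our small parameter is the distance the bump travels in one membrane time constant, together with the ratio of time constants. We introduce the model, treat STD and then SFA, and discuss the limits of the results. The proofs are in the appendices, where the two mechanisms are handled together.

## 2 The Model

We measure length in units of the coupling radius $a$ and time in units of $\tau_s$, and use the rescaled variables of Fung and Amari (2015). With $\mathbf x=(x_0,x_1)$, $u_+=\max(u,0)$ and $J(\mathbf x)=(2\pi)^{-1}e^{-|\mathbf x|^2/2}$, the model is

$$
\partial_tu=-u+\frac1B\,J*\big[(1-n)u_+^2\big]-v,\qquad 
\tau\dot B=-B+1+\frac{k}{32\pi}\int u_+^2\,d\mathbf x. \tag{1}
$$

Here $u$ is the membrane potential, $B$ the divisive inhibition, $n$ the depleted fraction of neurotransmitter and $v$ the adaptation current. The two cases are

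$$
\begin{aligned}
\text{STD:}&\quad v=0,\quad \partial_tn=\epsilon\big[-n+\tilde\beta(1-n)u_+^2/B\big],&&\epsilon=\tau_s/\tau_d,\\
\text{SFA:}&\quad n=0,\quad \partial_tv=\epsilon\,[-v+\gamma u_+],&&\epsilon=\tau_s/\tau_i .
\end{aligned}\tag{2}
$$

We fix the rescaled inhibition $k\in(0,1)$ and the ratio $\tau=\tau_B/\tau_s\in(0,1)$. Constants may depend on them.

A *moving bump* is a localized solution with constant $B$ of the form $(u,v,n)=(BU,BV,N)(x_0+ct,x_1)$, with $c>0$. Its physical speed is $ca/\tau_s$. Write $\partial=\partial_{x_0}$, $W=U_+$ and $f=(1-N)W^2$. The profile equations are

$$
(1+c\partial)U=J*f-V,\qquad
\begin{cases}(\epsilon+c\partial)N=\epsilon\alpha f,&\alpha=\tilde\beta B\quad\text{(STD)},\\
(\epsilon+c\partial)V=\epsilon\alpha W,&\alpha=\gamma\quad\ \ \text{(SFA)}.\end{cases}\tag{3}
$$

Like Fung and Amari, we use $\tilde\beta B$ as the strength of STD. Then $k$ does not appear in Eq. (3). Given a profile, put $E=(8\pi)^{-1}\int W^2$. The equation for $B$ is solvable exactly when $kE\le1$, and we take the larger root,

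$$
B=\frac{2(1+\Delta)}{kE},\qquad \Delta=\sqrt{1-kE}. \tag{4}
$$

Without feedback the profile is $G=2e^{-|\mathbf x|^2/4}$. It satisfies $J*G^2=G$ and $E=1$.

The state space $Z$ consists of the two fields and the number $B$. The fields lie in $L^2$ for SFA and in $L^2\cap C_0$ for STD. We call a bump *stable* if there are $C,\kappa>0$ with the following property. Every solution that starts at a small distance $d$ from the bump stays within $Cde^{-\kappa t}$ of a copy of that bump, whose initial position and direction are changed by at most $Cd$.

Both speed laws involve the function

$$
\Psi(z)=\int_0^\infty y\,e^{-y-z^2y^2/2}dy
=\frac1{z^2}\left[1-\frac{\sqrt{\pi/2}}{z}\,e^{1/(2z^2)}\operatorname{erfc}\frac1{\sqrt2\,z}\right].\tag{5}
$$

It decreases strictly from 1 to 0. We have $\Psi=1-3z^2+O(z^4)$ near zero and $\Psi\sim z^{-2}$ at infinity.

## 3 CANNs with STD

In this section

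$$
\alpha=\tilde\beta B,\qquad \Lambda=\frac{36}{25}\,\frac{\alpha}{\epsilon}.
$$

### 3.1 Stationary Solution

**Proposition 1.** *Fix $\eta\in(0,1)$. For all sufficiently small $\epsilon$ and all $0<\Lambda\le2$, there is a static bump with $U=G+O(\epsilon)$. It is stable if $\Lambda\le1-\eta$. It has an eigenvalue with positive real part if $\Lambda\ge1+\eta$.*

### 3.2 Moving Solution

**Theorem 1.** *There are $\delta,C>0$ such that the following holds whenever $\Lambda\ge1+C\epsilon$ and $\epsilon\alpha\le\delta$.*

*(a) There is a moving bump with $\sup|U-G|+|E-1|\le C\sqrt{\epsilon\alpha}$. Its speed satisfies*

$$
\left|\Lambda\,\Psi\!\left(\sqrt{\tfrac35}\,\frac c\epsilon\right)-1\right|\le C\sqrt{\epsilon\alpha}.\tag{6}
$$

*(b) For every $\eta>0$ there is $\delta_\eta>0$ such that this bump is stable if $\Lambda\ge1+\eta$ and $\epsilon\alpha\le\delta_\eta$.*

Part (a) is proved in Appendices A and B. Part (b) and the stability claims of Proposition 1 are proved in Appendices C and D.

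Under the hypotheses of (b), Eq. (6) gives the speed with relative error $O(\sqrt{\epsilon\alpha})$ as

$$
c_*=\sqrt{5/3}\;\epsilon\,\Psi^{-1}(1/\Lambda).
$$

This curve has $c_*^2\sim\frac59\epsilon^2(\Lambda-1)$ as $\Lambda\downarrow1$, and $c_*^2\sim\frac{12}5\epsilon\alpha$ as $\Lambda\to\infty$.

### 3.3 Phase Diagram

By Proposition 1, the static phase ends at

$$
\tilde\beta B=\Big(\frac{25}{36}+o(1)\Big)\frac{\tau_s}{\tau_d}.\tag{7}
$$

The low-order criterion of Fung and Amari has the coefficient $49/64$ in this limit, which is about 10% too large. For $\tau_d/\tau_s=50$, the leading term of Eq. (7) is $0.0139$. They report the transition at about $0.0137$.

By Theorem 1, stable moving bumps then persist at least up to $\tilde\beta B=\delta_\eta\tau_d/\tau_s$. This exceeds the threshold by a factor of order $(\tau_d/\tau_s)^2$.

## 4 CANNs with SFA

In this section $\alpha=\gamma$ and $\Lambda=\gamma/\epsilon$.

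### 4.1 Stationary Solution

Fung and Amari found the static bump $U=(1+\gamma)G$ and its translational threshold $\gamma=\epsilon$. The bump exists for $\gamma\le k^{-1/2}-1$. The proof of Proposition 1 applies to it without change.

### 4.2 Moving Solution

**Theorem 2.** *There are $\delta,C>0$ such that the following holds for every $\gamma$ with $\epsilon<\gamma\le\delta/\epsilon$.*

*(a) There is a moving bump with $\sup|U-G|+|E-1|\le C\sqrt{\epsilon\gamma}$. Its speed satisfies*

$$
\left|\Lambda\,\Psi\!\left(\frac c{\sqrt3\,\epsilon}\right)-1\right|\le C\sqrt{\epsilon\gamma}.\tag{8}
$$

*(b) For every $\eta>0$ there is $\delta_\eta>0$ such that this bump is stable if $(1+\eta)\epsilon\le\gamma\le\delta_\eta/\epsilon$.*

The proof is in the same appendices. It retains the rectification in Eq. (2), although this makes the vector field nondifferentiable.

Under the hypotheses of (b), the speed is $c_*=\sqrt3\,\epsilon\,\Psi^{-1}(1/\Lambda)$, with relative error $O(\sqrt{\epsilon\gamma})$. The earlier formulas compare as follows.

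| Formula for $c/\epsilon$ | Ratio to $c_*/\epsilon$ as $\Lambda\downarrow1$ | Ratio as $\Lambda\to\infty$ |
|---|---|---|
| $2\sqrt{(\Lambda-1)/3}$ (Fung and Amari, 2015) | $2/\sqrt3$ | $2/3$ |
| $2\sqrt{\Lambda-\sqrt\Lambda}$ (Mi et al., 2014) | $\sqrt2$ | $2/\sqrt3$ |

These discrepancies remain as $\epsilon\to0$. The second formula was derived in one dimension with unrectified adaptation. The dimension does not explain the difference, since multiplying a one-dimensional SFA profile by $\sqrt2e^{-x_1^2/4}$ gives a planar profile with the same speed.

### 4.3 Phase Diagram

Existence begins at the exact threshold $\gamma=\tau_s/\tau_i$. The static Gaussian bump disappears at $\gamma=k^{-1/2}-1$, whereas stable moving bumps survive up to $\gamma=\delta_\eta\tau_i/\tau_s$. They can do so because each neuron is active only briefly, so the adaptation it accumulates is only $O(\sqrt{\epsilon\gamma})$.

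## 5 Discussion

### 5.1 A Common Law for STD and SFA

Fung and Amari found that the two mechanisms are qualitatively similar. Equations (6) and (8) make this quantitative. At equal $\epsilon$ and equal $\Lambda\ge1+\eta$, the ratio of the STD speed to the SFA speed tends to $\sqrt5/3$ as $\epsilon\alpha\to0$.

The reason is that, in both cases, the bump is repelled by its own past positions through a Gaussian overlap. Only the height and width of that overlap depend on the mechanism. The exponential memory also determines stability. Appendix C shows that it prevents both oscillations of the speed and growth of curvature in the path.

### 5.2 Limitations

We have not computed $\delta$ or $\delta_\eta$, so the theorems do not certify any particular numerical parameter set. They do not locate the boundary of the silent phase, which at fixed $k<1$ lies beyond their range. Stability is not proved in the window $1<\Lambda<1+\eta$, although this window can be made arbitrarily narrow as $\epsilon\to0$. Other traveling states, such as groups of bumps, are not excluded.

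## Conclusion

With slow STD or SFA, the planar CANN has moving bumps from the onset of motion up to feedback strengths of order $\tau_{\rm slow}/\tau_s$. Their speeds follow a single explicit curve after rescaling. Away from onset they are exponentially stable solutions of the full nonlinear model.

## Appendix

### A Construction of the Profile

Put $(\chi,\sigma^2)=(36/25,\,5/3)$ for STD and $(1,\,3)$ for SFA. Then $\Lambda=\chi\alpha/\epsilon$ in both cases. For $c\ge0$ define

$$
h=\epsilon+c,\qquad I(c)=\Lambda\Psi\Big(\frac c{\sigma\epsilon}\Big)=\chi\epsilon\alpha\int_0^\infty t\,e^{-\epsilon t-c^2t^2/(2\sigma^2)}dt. \tag{A.1}
$$

The integral lies between two constant multiples of $h^{-2}$. We assume throughout that $h$ is small and $I(c)\le2$, so that $\epsilon\alpha\le Ch^2$. Constants in Appendices A and B are independent of $\epsilon$, $\alpha$ and $c$.

**A weighted space.** The wake of the bump can be very long. We therefore use the space $X$ with norm $\|\phi\|=\operatorname{ess\,sup}e^{-x_0}|\phi|$, which discounts it. On $X$,

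$$
R_z\phi:=(z+c\partial)^{-1}\phi=\int_0^\infty e^{-zt}\phi(x_0-ct,x_1)\,dt,\qquad \|R_z\|\le\frac1{\operatorname{Re}z+c}, \tag{A.2}
$$

provided $\operatorname{Re}z+c>0$. In particular $\|\epsilon\alpha R_\epsilon\|\le Ch$. Convolution with $J$ or with any of its derivatives is bounded on $X$.

The operator $A\phi=2J*(G\phi)$ is compact on $X$, and it is self-adjoint on $L^2(G\,d\mathbf x)\supset X$. For a polynomial $q$, the function $A(Gq)$ equals $2G$ times the mean of $q$ under the normal law with mean $\mathbf x/2$ and variance $\frac12$ in each coordinate. Hence the eigenvalues are $2^{1-j}$, $j\ge0$, with Hermite eigenfunctions of degree $j$ (Fung et al., 2010).

The eigenvalue 2 belongs to $G$. The eigenvalue 1 belongs to $\partial_0G$ and $\partial_1G$. The functionals $\ell_i(\phi)=\int\phi\,\partial_i(G^2)$ satisfy

$$
\ell_iA=\ell_i,\qquad \ell_i(G)=0,\qquad \ell_i(\partial_iG)=m:=32\pi/9 .
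$$

**The fixed point.** We use a Lyapunov–Schmidt reduction. For given $c$, we add an unknown force $\mu$ and solve

$$
(1+c\partial)U=J*f-V+\mu\,\partial G,\qquad \ell_0(U)=0. \tag{A.3}
$$

For the moment, replace $W$ by $w=\min(U_+,\bar U)$, where $\bar U=3e^{4-2|\mathbf x|}\ge\frac32G$.

For SFA, $V=\epsilon\alpha R_\epsilon w$. For STD, $N=\epsilon\alpha R_\epsilon[(1-N)w^2]$ is determined by contraction, and the corresponding linear ODE shows that $0\le N\le1$. As functions of $U\in X$, both $V$ and $N$ have size and Lipschitz constant $O(h)$.

With $U=G+\phi$, Eq. (A.3) becomes

$$
(1-A)\phi-\mu\partial G=J*(w^2-G^2-2G\phi)-J*(Nw^2)+(R_1-1)(J*f+\mu\partial G)-R_1V. \tag{A.4}
$$

Work in the subspace $X_0$ of continuous functions, even in $x_1$, for which $e^{-x_0}\phi\to0$ at infinity. By the Fredholm alternative, the left side of Eq. (A.4) is an isomorphism from $\ker\ell_0\times\mathbb R$ onto $X_0$.

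The first term on the right vanishes at $\phi=0$. Its Lipschitz constant on a ball tends to zero with the radius. Indeed, the pointwise derivative of $w^2$ tends to $2G$ uniformly on compact sets, and both are bounded by $2\bar U$, which decays.

The other terms have size and Lipschitz constant $O(h)$, because $R_1-1=-cR_1\partial$. The contraction principle gives a unique small solution, with

$$
\|\phi\|+|\mu|\le Ch .
$$

It depends continuously on $c$, since translations act continuously on $X_0$.

**Removal of the cap.** Since $V\ge0$ and $f\le\bar U^2$,

$$
U\le R_1\big(J*\bar U^2+|\mu\partial G|\big)\le Ce^{-4|\mathbf x|}.
$$

Thus $U<\bar U$ outside a fixed disc. Inside that disc, $U=G+O(h)<\bar U$. Hence $w=W$.

**Further estimates.** Pointwise, $R_\epsilon\bar U\le C\min(1/\epsilon,1/c)\le C/h$, so $V$ and $N$ are uniformly $O(h)$. So is $f-G^2$, and then Eq. (A.3) gives the same for $U-G$. Applying the Lipschitz bounds above to difference quotients shows that the profiles are locally Lipschitz. Altogether,

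$$
\begin{gathered}
W\le Ce^{-4|\mathbf x|},\qquad \sup\big(|U-G|+V+N\big)+|E-1|\le Ch,\\
\|\nabla(U-G)\|+\|\nabla V\|+\|\nabla N\|\le Ch,\qquad |f-G^2|+|\nabla(f-G^2)|\le Che^{-2|\mathbf x|}.
\end{gathered}\tag{A.5}
$$

Where $U\le0$, we have $G\le Ch\min(1,e^{x_0})$. It follows that

$$
|\nabla(W-G)|\le Ch(1+|\mathbf x|)e^{x_0},\qquad \|\nabla(W-G)\|\to0\quad(h\to0).\tag{A.6}
$$

### B Intrinsic Speed of Moving Bumps

Multiply Eq. (A.3) by $\partial f$ and integrate. The term $\int\partial f\,(J*f)$ vanishes because $J$ is even. The integral $\int U\partial f$ equals $\frac13\int N\partial(W^3)$ for STD, and vanishes for SFA. Inserting the formulas for $N$ and $V$ gives

$$
\mu\int\partial f\,\partial G=c\int\partial f\,\partial U+\epsilon\alpha\int_0^\infty e^{-\epsilon t}P(ct)\,dt, \tag{B.1}
$$

where

$$
P(y)=\begin{cases}\frac13\int\partial(W^3)(\mathbf x)\,f(x_0-y,x_1)\,d\mathbf x&\text{(STD)},\\[2pt]
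\int\partial(W^2)(\mathbf x)\,W(x_0-y,x_1)\,d\mathbf x&\text{(SFA)}.\end{cases}
$$

The first two integrals in Eq. (B.1) are $m+O(h)$.

Define the overlap $H(\mathbf y)$ as $\frac13\int G^3(\mathbf x)G^2(\mathbf x-\mathbf y)\,d\mathbf x$ for STD and as $\int G^2(\mathbf x)G(\mathbf x-\mathbf y)\,d\mathbf x$ for SFA. Gaussian integration gives, in both cases,

$$
H(\mathbf y)=\chi m\sigma^2e^{-|\mathbf y|^2/(2\sigma^2)}.\tag{B.2}
$$

Replacing $(W,f)$ by $(G,G^2)$ turns $P$ into $P_*(y)=\partial_0H(y,0)=-\chi m\,ye^{-y^2/(2\sigma^2)}$. Its contribution to Eq. (B.1) is $-mcI(c)$. By Eqs. (A.5) and (A.6), for $y\ge0$,

$$
|P-P_*|\le Che^{-y},\qquad |P'-P_*'|\le Ch.
$$

We claim that $P-P_*$ contributes $O(hc)$ to Eq. (B.1). If $c\ge\epsilon$, the first bound gives $O(\epsilon\alpha)=O(h^2)=O(hc)$.

If $c\le\epsilon$, then $\alpha\le Ch$, and the second bound gives $O\big(h(|P(0)|+c)\big)$. For SFA, $P(0)=0$. For STD, the equation for $N$ gives

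$$
f=\frac{W^2\,\big(1+(c/\epsilon)\,\partial N\big)}{1+\alpha W^2}.
$$

The part that depends only on $W$ integrates to zero against $\partial(W^3)$. Hence $P(0)=O(ch/\epsilon)=O(c)$, which proves the claim. Therefore

$$
\mu\,\big(1+O(h)\big)=c\,\big[1-I(c)+O(h)\big].\tag{B.3}
$$

At $c=0$ we get $\mu=0$. This is the static bump of Proposition 1.

**Finding the speed.** Let $\Lambda>1$ and let $\epsilon\alpha$ be small. The function $I$ decreases from $\Lambda$ to 0. On the interval where $\frac12\le I(c)\le2$, the quantity $h$ is comparable to $\sqrt{\epsilon\alpha}$, so Appendix A applies.

By Eq. (B.3), $\mu>0$ at the right end of this interval. If $\Lambda>2$, then $\mu<0$ at the left end. If $1+C\epsilon\le\Lambda\le2$ with $C$ large, the interval starts at zero, and $\mu<0$ for small $c>0$.

For SFA the last statement holds for every $\Lambda\in(1,2]$. To see this, fix $\epsilon$ and $\gamma$ and let $c\downarrow0$. By uniqueness, $U\to(1+\gamma)G$ in $X$. Hence $\theta=\mathbf 1_{\{U>0\}}$ equals 1 on any given compact set once $c$ is small. The differentiated equation

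$$
\partial U=R_1\big[\partial J*f+\mu\partial^2G-\epsilon\gamma R_\epsilon(\theta\,\partial U)\big]
$$

is a contraction for $\partial U$. It shows that $\partial U$ and $\partial W$ converge to $(1+\gamma)\partial G$ in $X$. Since $P(0)=0$ and $P'$ is bounded, dominated convergence applies. The right side of Eq. (B.1), divided by $c$, tends to

$$
(1+\gamma)^3m\,(1-\gamma/\epsilon)<0 .
$$

In every case, the intermediate value theorem gives $c>0$ with $\mu=0$. This solves Eq. (3), and the integral formulas for $N$, $V$ and $U$ show that the profile decays exponentially. Equation (B.3) gives $I(c)=1+O(h)$, which is Eq. (6) or (8). Since $E=1+O(h)$ and $k<1$, Eq. (4) supplies $B$. This proves part (a) of both theorems.

The relative error in $c$ stated after the theorems follows because $-z\Psi'(z)/\Psi(z)$ is bounded below on every interval $[z_0,\infty)$ with $z_0>0$.

### C Spectrum of the Bumps

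**Linearization.** In the moving frame, write $u=B(U+\phi)$, and write the inhibition as $B(1+g)$. Put $n=N+\psi$ for STD and $v=B(V+\psi)$ for SFA. The linearized operator $L$ is given by

$$
\begin{aligned}
\text{STD:}\quad&(\partial_t+c\partial+1)\phi=J*r,&&(\partial_t+c\partial+\epsilon)\psi=\epsilon\alpha r,&&r=2(1-N)W\phi-W^2\psi-gf,\\
\text{SFA:}\quad&(\partial_t+c\partial+1)\phi=J*r-\psi,&&(\partial_t+c\partial+\epsilon)\psi=\epsilon\alpha\theta\phi,&&r=2W\phi-gf,
\end{aligned}\tag{C.1}
$$

together with $\tau\dot g=-g+(1+\Delta)\int W\phi\big/\int W^2$.

Split $L=L_0+K$. The operator $K$ collects $J*r$, the term $gf$ in the equation for $\psi$, and the integral in the equation for $g$. It is compact on $Z$, and it maps both $Z$ and $X$ into exponentially decaying elements of $Z\cap X$.

The remainder $L_0$ is a family of ODEs along characteristics. Their propagators satisfy

$$
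|(\phi,\psi,g)(t)|\le Ce^{-\epsilon t/2}\,|(\phi,\psi,g)(0)|. \tag{C.2}
$$

For STD this holds because the system is triangular. For SFA put $s=\phi+\psi$. Then, for **any** measurable $\theta(t)\in[0,1]$,

$$
\tfrac12\tfrac d{dt}(\psi^2+s^2)=-\epsilon\psi^2-\epsilon s\psi+\epsilon\alpha\theta(s^2-\psi^2)-s^2\le-\tfrac\epsilon2(\psi^2+s^2),
$$

since $\epsilon+\epsilon\alpha\le1$. Consequently, for $\operatorname{Re}\lambda\ge0$, the operator $(\lambda-L_0)^{-1}$ exists on both $Z$ and $X$ and is given by the same Laplace integral.

Let $Y$ denote the bump. Differentiating Eq. (3) gives $\partial_iY=(-L_0)^{-1}K\partial_iY$, so $\nabla Y$ decays exponentially by Eq. (C.2). Symmetry gives

$$
L\partial_iY=0,\qquad L(x_0\partial_1-x_1\partial_0)Y=-c\,\partial_1Y .
$$

For $c>0$, these modes span a three-dimensional space $\mathcal T\subset Z$. We show that it contains every generalized eigenvector with $\operatorname{Re}\lambda\ge0$.

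**Reduction to two scalar functions.** Replace $\partial_t$ by $\lambda$, with $\operatorname{Re}\lambda\ge-h/2$. Given $\phi\in X$, the equations for $g$ and $\psi$ have unique solutions, holomorphic in $\lambda$. By Eq. (A.2), $\|\psi\|\le Ch\|\phi\|$.

Applying $R_{1+\lambda}$ to the equation for $\phi$ puts it in the form $M(\lambda)\phi=0$. By Eq. (A.5), as $h\to0$, the difference between $M(\lambda)$ and

$$
M_0(\lambda)\phi=\phi-\frac1{1+\lambda}\left[A\phi-\frac{1+\sqrt{1-k}}{1+\tau\lambda}\,\frac G{8\pi}\int G\phi\right]
$$

tends to zero in operator norm, uniformly in $\lambda$.

The rank-one term has its range along the eigenvector $G$ of $A$. Hence $M_0$ is singular only if $1+\lambda=2^{1-j}$ with $j\ge1$, or if

$$
\tau\lambda^2+(1-\tau)\lambda+\sqrt{1-k}=0 .
$$

All these points except $\lambda=0$ lie a fixed distance to the left of the imaginary axis. Also $M_0\to1$ at infinity. For any $\lambda_0>0$ and small $h$, we therefore need only consider $|\lambda|\le\lambda_0$. Below, $o(1)$ denotes a quantity that tends to zero uniformly as $\lambda_0,h\to0$.

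Treat functions even in $x_1$ ($i=0$) and odd in $x_1$ ($i=1$) separately. In class $i$, the map

$$
(\phi_1,d)\mapsto M(\lambda)\phi_1-d\,\partial_iG,\qquad \phi_1\in\ker\ell_i, \tag{C.3}
$$

has a uniformly bounded inverse, because this is true for $M_0(0)$. So there are unique holomorphic $\phi_1(\lambda)\in\ker\ell_i$ and $d_i(\lambda)$ with

$$
M(\lambda)(\partial_iU+\phi_1)=d_i\,\partial_iG .
$$

A null vector exists exactly when $d_i=0$, and it is then unique up to a scalar factor.

For $\phi=\partial_iU$ we have $g=0$, and $M(0)\partial_iU=0$. Put

$$
Q=\epsilon\alpha R_{\epsilon+\lambda}R_\epsilon,\qquad 
Q\phi=\epsilon\alpha\int_0^\infty e^{-\epsilon t}\,\frac{1-e^{-\lambda t}}\lambda\,\phi(x_0-ct,x_1)\,dt .
$$

Then $\|Q\|\le C$. By the resolvent identity, $\psi(\lambda)-\psi(0)$ equals $-\lambda(Q\partial_if+O(h))$ for STD and $-\lambda Q\partial_iW$ for SFA. Hence

$$
M(\lambda)\partial_iU=\lambda R_{1+\lambda}\begin{cases}\partial_iU-J*(W^2Q\partial_if)+O(h)&\text{(STD)},\\ \partial_iU-Q\partial_iW&\text{(SFA)}.\end{cases}
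$$

In particular, $\|\phi_1\|\le C|\lambda|$. As functionals on $X$, we have $\ell_iM(\lambda)=o(1)$ and $\ell_iR_{1+\lambda}=\ell_i+o(1)$. Applying $\ell_i$ and using Eqs. (A.5) and (A.6) gives

$$
\frac{d_i(\lambda)}\lambda=1+\frac{\epsilon\alpha}m\int_0^\infty e^{-\epsilon t}\,\frac{1-e^{-\lambda t}}\lambda\,\partial_i^2H(ct,0)\,dt+o(1).\tag{C.4}
$$

**Zeros for a moving bump.** Let $\varrho$ be the probability density proportional to $te^{-\epsilon t-c^2t^2/(2\sigma^2)}$ on $t>0$. Let $\bar t$ be its mean and $\hat\varrho$ its Laplace transform. Use Eq. (B.2) and $I(c)=1+O(h)$, and integrate by parts when $i=0$. Equation (C.4) becomes $d_i/\lambda=D_i+o(1)$, with

$$
D_1=1-\int_0^\infty\varrho(t)\,\frac{1-e^{-\lambda t}}{\lambda t}\,dt,\qquad 
D_0=1+\hat\varrho(\lambda)-\epsilon\,\frac{1-\hat\varrho(\lambda)}\lambda .\tag{C.5}
$$

For $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, we have $|1-e^{-\lambda t}|<|\lambda|t$. So the only zero of $D_1$ in the closed right half-plane is $\lambda=0$. It is simple, since $D_1'(0)=\bar t/2$.

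For $D_0$, integration by parts gives

$$
D_0(0)=2-\epsilon\bar t=\frac{c^2}{\sigma^2}\int_0^\infty t^2\varrho\,dt>0 .
$$

We next use a standard argument for positive-real functions. We have $|\hat\varrho|<1$ in the closed right half-plane, except at zero. The function

$$
\Xi(\lambda)=\frac{1+\hat\varrho}{1-\hat\varrho}-\frac2{\bar t\lambda}
$$

has a removable singularity at zero and tends to 1 at infinity. On the imaginary axis away from zero, its real part is $(1-|\hat\varrho|^2)/|1-\hat\varrho|^2>0$. By the minimum principle, $\operatorname{Re}\Xi>0$ in the right half-plane too. For $\operatorname{Re}\lambda\ge0$ and $\lambda\neq0$,

$$
\frac{D_0}{1-\hat\varrho}=\Xi+\frac{2-\epsilon\bar t}{\bar t\,\lambda}
$$

therefore has positive real part. Thus $D_0$ has no zero in the closed right half-plane.

These conclusions are uniform in the parameters. In the variable $\zeta=\lambda/h$, the functions $D_i$ are entire and depend only on $c/h$, continuously. If $\Lambda\ge1+\eta$, the speed law confines $c/h$ to a compact interval $[\vartheta_\eta,1]$ with $\vartheta_\eta>0$. The argument above includes the endpoint $c/h=1$.

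Also $D_i\to1$ uniformly as $|\zeta|\to\infty$ in $\operatorname{Re}\zeta\ge-\frac12$. By compactness, there is a small fixed disc about $\zeta=0$ in which $D_0$ has no zero and $D_1$ has exactly one. On its boundary, and in the rest of the right half-plane, $|D_i|$ is bounded below.

Choose $\lambda_0$ small, and then $h$ small. By Rouché's theorem, $d_0$ has at most one zero and $d_1$ at most two zeros with $\operatorname{Re}\lambda\ge0$, counted with multiplicity.

**Return to $Z$.** Let $y_1,\dots,y_j$ be a Jordan chain of $L$ in $Z$, of definite parity, at a point $\lambda_*$ with $\operatorname{Re}\lambda_*\ge0$. Set $y_0=0$. The relation

$$
y_l=(\lambda_*-L_0)^{-1}(Ky_l-y_{l-1})
$$

shows inductively that the chain lies in $X$.

The polynomial $\sum_l(\lambda-\lambda_*)^{l-1}y_l$ solves the eigenvalue equations up to $O((\lambda-\lambda_*)^j)$. Its $\phi$-component is nonzero at $\lambda_*$. The invertibility of the map (C.3) then forces $d_i$ to vanish to order at least $j$.

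The generalized eigenvectors with $\operatorname{Re}\lambda\ge0$ thus span a space of dimension at most three. That space is $\mathcal T$.

**Static bumps.** For $c=0$ we have $\lambda=\epsilon\zeta$, and Eq. (C.4) reads

$$
\frac{d_i}\lambda=1-\frac\Lambda{1+\zeta}+o(1).
$$

If $\Lambda\le1-\eta$, the same count leaves only the two translation modes, and we let $\mathcal T$ be their span. If $1+\eta\le\Lambda\le2$, Rouché's theorem gives a zero near $\zeta=\Lambda-1$. Its null vector lies in $Z$, because $y=(\lambda-L_0)^{-1}Ky$. This proves the instability in Proposition 1.

### D Nonlinear Stability

The parameters are now fixed, and constants may depend on them. All norms are those of $Z$.

We use two standard facts (Engel and Nagel, 2000, Sections IV.2 and V.3). A compact perturbation of the generator does not change the essential growth bound of a strongly continuous semigroup. If that bound is negative, the spectrum in $\operatorname{Re}\lambda\ge0$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace.

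Let $S(t)=e^{tL}$, and let $\Pi$ be the spectral projection onto $\mathcal T$. Equation (C.2) and Appendix C give, for some $\kappa\in(0,\epsilon/2)$,

$$
\|S(t)(1-\Pi)\|\le Ce^{-\kappa t},\qquad \|S(t)\Pi\|\le C(1+t).\tag{D.1}
$$

The model is a locally Lipschitz ODE in $Z$. Let $Y(t)$ be the solution in the moving frame with initial value $Y+y$. We claim that, for each fixed $T$, as $y\to0$,

$$
\|Y(T)-Y-S(T)\Pi y\|\le\big(Ce^{-\kappa T}+o(1)\big)\|y\|,\tag{D.2}
$$

with $C$ independent of $T$. For STD the vector field is continuously differentiable, so this follows from Eq. (D.1).

**The rectifier in SFA.** First, the set $\{U=0\}$ has measure zero. Almost everywhere on it, $\partial U=0$, so $V=J*f$ and $(\epsilon+c\partial)J*f=0$. The function $(\epsilon+c\partial)J*f$ is real analytic and has positive integral, so its zero set is null.

Take any sequence $y_j\to0$, with solutions $Y_j(t)$. After passing to a subsequence, $y_j/\|y_j\|$ converges weakly to some $y_\infty$. Gronwall's inequality gives $\|Y_j(t)-Y\|\le C_T\|y_j\|$ on $[0,T]$.

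Write $(U+\phi_j)_+-U_+=\theta_j\phi_j$, with $0\le\theta_j\le1$. Because $\{U=0\}$ is null, we can choose $\theta_j$ to converge to $\theta$ locally in measure. Multiplication by $\theta_j$ therefore converges strongly on $L^2$. All other nonlinear terms are differentiable. Hence

$$
z_j(t)=\frac{Y_j(t)-Y}{\|y_j\|}-S(t)y_\infty
$$

solves Eq. (C.1) with $\theta_j$ in place of $\theta$, up to a forcing that tends to zero in $L^1(0,T;Z)$.

The functions $z_j$ are bounded and weakly equicontinuous. Every weak limit solves Eq. (C.1) with zero initial data, and so vanishes. Since $K$ is compact, $Kz_j(t)\to0$ strongly.

The bound (C.2) holds for each $\theta_j$. Duhamel's formula therefore gives

$$
\limsup_j\|z_j(T)\|\le Ce^{-\epsilon T/2}.
$$

Finally, $\Pi y_j/\|y_j\|\to\Pi y_\infty$, because $\Pi$ has finite rank. Together with Eq. (D.1), this proves Eq. (D.2).

**Iteration.** Since $\nabla Y$ decays exponentially, and is continuous for STD, shifts and rotations of $Y$ are differentiable in $Z$. Their derivatives span $\mathcal T$.

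Choose $T$ large, and then $d=\|y\|$ small. By Eq. (D.2), $Y(T)$ is within $d/2$ of a shifted and rotated bump. The shift and the angle are at most $C_Td$.

Euclidean motions are isometries of $Z$ and symmetries of the model, so the step can be repeated. At time $jT$ the distance is at most $2^{-j}d$, and the corrections to position and direction are $O(2^{-j}d)$.

The directions converge. So do the positions extrapolated back to time zero, because $\sum_j(1+j)2^{-j}<\infty$. For $jT\le t\le(j+1)T$, the distance from the limiting moving bump is at most

$$
Cd\sum_{l\ge j}(1+l-j)\,2^{-l}\le C'\,2^{-j}d .
$$

This is stability as defined in Section 2. It completes the proofs of Proposition 1 and Theorems 1 and 2. ∎
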